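\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ld}{\backslash}
\newcommand{\som}{\omega^+}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\tle}{\trianglelefteq}

\title{Time Warps, from Algorithms to Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time warps, the join-preserving maps on $\omega+1$, serve as gradings in type systems that track how fast a program produces data. They form a bounded residuated lattice whose equational theory was shown to be decidable by van Gool, Guatto, Metcalfe, and Santschi. We prove that this theory is coNP-complete, and that every invalid equation is refuted by time warps given by tables of linear length. We also prove that five equations axiomatize it relative to bounded residuated lattices, supplying the finite axiomatization left open in their work. Neither result extends to equations under hypotheses: the quasi-equational theory is $\Pi^1_1$-complete.
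\end{abstract}

\section{Introduction}

A type checker for a language with graded modalities has to calculate with gradings. If $\Box_fA$ denotes the type $A$ modified by the grading $f$, then nesting modalities composes gradings, and coercing $\Box_gA$ to $\Box_fA$ requires a proof that $f\le g$. When gradings contain variables, the type checker is thus deciding equations in an ordered algebra. It is then natural to ask how much this costs, and which laws suffice to prove all valid equations. We answer both questions for \emph{time warps}, the gradings used by Guatto~\cite{Gua18} to measure the rate at which a program produces data.

Write $\som=\omega\cup\{\omega\}$. A time warp is an order-preserving map $f\colon\som\to\som$ with $f(0)=0$ and $f(\omega)=\sup_{n<\omega}f(n)$. Under composition and the pointwise order, time warps form a bounded residuated lattice
\[
\W=\langle W,\wedge,\vee,\circ,\ld,/,\id,\bot,\top\rangle,
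\]
the \emph{time warp algebra}. That is, $\W$ is a bounded lattice and a monoid, and
\[
f\le h/g\iff fg\le h\iff g\le f\ld h.
\]
We refer to~\cite{GJKO07} for the arithmetic of residuated lattices. Following~\cite{GGMS21}, we put
\[
x^\ell:=\id/x,\qquad x^r:=x\ld\id,\qquad x^o:=\top\ld x.
\]
For $0<n<\omega$, the following descriptions are obtained in~\cite[Section~2]{GGMS21}: $(f\ld g)(n)$ is the largest $m$ with $f(m)\le g(n)$; $f^\ell(n)$ is the least $m$ with $n\le f(m)$, or $\omega$ if there is none; and $f^o(n)$ is $\omega$ if $f(n)=\omega$, and $0$ otherwise.

Van Gool, Guatto, Metcalfe, and Santschi~\cite{GGMS21} proved that the equational theory of $\W$ is decidable. Their algorithm computes a normal form, which may be exponentially larger than the input, and then searches for a \emph{diagram}. For a basic term of complexity $c$, they bound the size of the diagram by $(6c)^c$. They also record that no finite axiomatization is known. In~\cite{GGMS24}, building on~\cite{San20}, they simplify the algorithm by means of the involution $f':=f\ld p$, where $p$ is the predecessor map. They show there that eventually constant and eventually linear time warps suffice for counterexamples, and they adapt the algorithm to definable constants. To our knowledge, the complexity and finite axiomatizability of the theory have remained open. Our main results settle both.

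\begin{thm}\label{t:conp}
The equational theory of $\W$ is coNP-complete. It is coNP-hard already for equations in one variable, and it stays in coNP when the involution and constants for all ultimately periodic time warps are added.
\end{thm}

\begin{thm}\label{t:basis}
An equation holds in $\W$ if, and only if, it holds in every bounded residuated lattice satisfying
\begin{align}
\id&\le((x\ld y)\wedge\id)\vee((y\ld x)\wedge\id)\tag{W1}\\
(x\wedge y)z&\approx xz\wedge yz\tag{W2}\\
x\ld y&\approx x^ry\vee(x\ld\bot)\vee y^o\tag{W3}\\
y/x&\approx yx^\ell\vee x^{\ell o}\tag{W4}\\
(x^\ell\circ(\id\wedge x\top))^o&\approx\bot.\tag{W5}
\end{align}
\end{thm}

One might hope to extend these results to quasi-equations, that is, to equations under finitely many hypotheses. This is impossible in a strong sense.

\begin{thm}\label{t:quasi}
The quasi-equational theory of $\W$ is $\Pi^1_1$-complete. In particular, it has no recursively enumerable axiomatization.
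\end{thm}

\subsection*{Overview of the proofs}

Theorems~\ref{t:conp} and~\ref{t:basis} rest on the three steps below. Theorem~\ref{t:quasi} is proved in Section~\ref{s:quasi} by encoding counter machines.

\paragraph{I. Bounds instead of values.}
Certifying the exact value of $f'(a)$ takes two values of $f$, so exact evaluation branches at every residual. A counterexample, however, needs only a lower bound for one term and an upper bound for another, and a bound for $f'$ follows from a \emph{single} bound for $f$. In Section~\ref{s:conp} we give a calculus of bounds that visits each subterm at most once, with no normal form. The points in a derivation can be renumbered consecutively, as in the diagram method of Holland and McCleary for $\ell$-groups~\cite{HM79}, whose equational theory is also coNP-complete~\cite{GM16}. We carry this out over arbitrary \emph{discrete time scales}, introduced in Section~\ref{s:scales}.

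\paragraph{II. Actions on chains.}
In Section~\ref{s:basis} we show that if an equation fails in a model of (W1)--(W5), then the failure is visible in an action of that model on a chain. The construction follows Holland's representation of $\ell$-groups~\cite{Hol63} and its descendants~\cite{AE84,BKLT16}.

\paragraph{III. Making the chain discrete.}
We then insert new points beside each point that lacks a neighbour, and extend the action to them. This idea is due to Galatos and Gallardo~\cite{GG23} in the case of distributive $\ell$-pregroups. Here we must also control the two ends of the chain. Step~I then moves the counterexample into $\W$.

\section{Warps on discrete time scales}\label{s:scales}

We begin by isolating the properties of $\som$ that the proofs require.

\begin{dfn}
A \emph{time scale} is a chain $C$ with a least element $0$, a greatest element $\infty$, and at least one further element. The elements other than $0$ and $\infty$ are called \emph{instants}. We call $C$ \emph{discrete} if each $c<\infty$ is covered by an instant $c+1$, and each instant $c$ covers an element $c-1$.
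\end{dfn}

\begin{dfn}
A \emph{warp} on a discrete time scale $C$ is an order-preserving map $f\colon C\to C$ with $f(0)=0$ such that
\begin{itemize}
\item[(i)] for each instant $b\le f(\infty)$, there is an instant $a$ with $b\le f(a)$;
\item[(ii)] for each $a>0$, the set of instants $b$ with $a\le f(b)$ is empty or has a least element.
\end{itemize}
We call $f$ \emph{finite} if $f(a)<\infty$ for every instant $a$.
\end{dfn}

The warps on $\som$ are exactly the time warps. For a discrete $C$, a warp $f$, elements $c,d\in C$, and an instant $b$, we have
\begin{align}
c\le d&\iff\text{every instant $a\le c$ satisfies $a\le d$},\label{e:dense}\\
b\le f(c)&\iff b\le f(a)\text{ for some instant }a\le c.\label{e:cont}
\end{align}
In particular, $f\le g$ holds as soon as $f(a)\le g(a)$ for all instants $a$.

The next lemma is proved in Appendix~\ref{a:warps}. For $C=\som$, it is contained in~\cite[Section~2]{GGMS24}, and $f'$ is the involution mentioned above.

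\begin{lem}\label{l:warps}
Let $C$ be a discrete time scale. For each warp $f$ there is a unique warp $f'$ such that, whenever at least one of $a,b\in C$ is an instant,
\begin{equation}\label{e:inv}
b\le f'(a)\iff f(b)<a.
\end{equation}
Under composition and the pointwise order, the warps on $C$ form a bounded residuated lattice $\W(C)$, in which $f\ld g=(g'f)'$ and $g/f=(fg')'$.
\end{lem}

\section{Complexity via derivations}\label{s:conp}

In this section terms may contain the involution. Variables and constants are called \emph{atoms}, and a term is \emph{reduced} if it is built from atoms using $\wedge,\vee,\circ,{}'$. Replacing $u\ld v$ by $(v'u)'$ and $v/u$ by $(uv')'$ turns any term into a reduced one without duplicating a subterm.

Fix a discrete time scale $C$ and a valuation of the variables in $\W(C)$. We use the same letter for a term and the warp that it denotes.

\begin{dfn}
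A \emph{judgment} has one of the forms $b\tle t[a]$, $t[a]\tle b$, $\fin(t)$, where $t$ is a reduced term and $a,b\in C$ are its \emph{points}. These judgments are \emph{true} if, respectively, $b\le t(a)$, $t(a)\le b$, and $t$ is finite. The \emph{leaves} of a \emph{derivation} are true judgments about atoms, or judgments $0\tle t[a]$ or $t[a]\tle\infty$. Its rules are as follows, where `or' indicates two rules with one premise each.
\[
\begin{array}{l|l|l|l}
&\text{conclusion}&\text{premises}&\text{condition}\\\hline
\mathrm{R1}&b\tle(u\wedge v)[a]&b\tle u[a]\text{ and }b\tle v[a]\\
\mathrm{R2}&(u\wedge v)[a]\tle b&u[a]\tle b\text{ or }v[a]\tle b\\
\mathrm{R3}&\fin(u\wedge v)&\fin(u)\text{ or }\fin(v)\\
\mathrm{R4}&b\tle(u\vee v)[a]&b\tle u[a]\text{ or }b\tle v[a]\\
\mathrm{R5}&(u\vee v)[a]\tle b&u[a]\tle b\text{ and }v[a]\tle b\\
\mathrm{R6}&\fin(u\vee v)&\fin(u)\text{ and }\fin(v)\\
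\mathrm{R7}&b\tle(uv)[a]&c\tle v[a]\text{ and }b\tle u[c]\\
\mathrm{R8}&(uv)[a]\tle b&v[a]\tle c\text{ and }u[c]\tle b\\
\mathrm{R9}&\fin(uv)&\fin(u)\text{ and }\fin(v)\\
\mathrm{R10}&\fin(uv)&v[\infty]\tle c\text{ and }u[c]\tle e&e<\infty\\
\mathrm{R11}&b\tle u'[a]&u[b]\tle c&c<a\\
\mathrm{R12}&\infty\tle u'[\infty]&\fin(u)\\
\mathrm{R13}&u'[a]\tle b&a\tle u[b+1]&b<\infty\\
\mathrm{R14}&\fin(u')&\infty\tle u[\infty]
\end{array}
\]
\end{dfn}

A derivation of a judgment about $t$ has at most one node for each occurrence of a subterm in $t$.

\begin{lem}\label{l:calc}
A judgment is derivable if, and only if, it is true.
\end{lem}

\begin{proof}
We first check that the rules preserve truth. For R1--R10 this is immediate from monotonicity. In R11, each instant $d\le b$ satisfies $u(d)<a$, hence $d\le u'(a)$, and~\eqref{e:dense} applies. In R12--R14, the premise is equivalent to the conclusion by~\eqref{e:inv}. Indeed, $u'(\infty)=\infty$ means that $u(d)<\infty$ for all instants $d$. For $b<\infty$, the inequality $u'(a)\le b$ means $b+1\not\le u'(a)$, that is, $a\le u(b+1)$. Finally, for an instant $a$ we have $u'(a)=\infty$ exactly when $u(\infty)<a$, so $u'$ is finite exactly when $u(\infty)=\infty$.

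For the converse, we use induction on the term. It suffices to show that each true judgment other than a leaf follows by a rule from true premises.

For meets and joins, use R1--R6. In the case of R3, note that if $u$ and $v$ each take the value $\infty$ at some instant, then both do so at the larger of these instants. For bounds on $uv$, use R7 or R8 with $c=v(a)$.

Suppose that $uv$ is finite. If $uv(\infty)<\infty$, use R10 with $c=v(\infty)$ and $e=u(c)$. Otherwise, we claim that R9 applies. If $v(d)=\infty$ for an instant $d$, then $uv(d)\ge uv(\infty)=\infty$, a contradiction. If $u(c)=\infty$ for an instant $c$, then $c_0=\min(c,v(\infty))$ also satisfies $u(c_0)=\infty$, and so is an instant. By~\eqref{e:cont}, $c_0\le v(d)$ for some instant $d$, and again $uv(d)=\infty$.

Suppose that $0<b\le u'(a)$, so that $a>0$. If $a$ or $b$ is an instant, use R11 with $c=u(b)$. Otherwise $a=b=\infty$, and R12 applies. The remaining judgments about $u'$ are covered by R13 and R14.
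\end{proof}

\begin{dfn}
Let $[N]:=\{0,\dots,N,\omega\}$. A time warp is \emph{$N$-simple} if it maps $[N]$ into $[N]$ and is either constant or the identity on $\{n\in\som\mid n>N\}$.
\end{dfn}

An $N$-simple time warp is described by its values on $[N]$ and one further bit.

\begin{thm}\label{t:small}
Let $s,t$ be terms containing altogether $n$ occurrences of $\circ,\ld,/,{}'$. If $s\le t$ fails in $\W(C)$ for some discrete time scale $C$, then for some $N\le4n+3$ it fails in $\W$ under a valuation in $N$-simple time warps. Moreover, for the reduced forms of $s,t$ and this valuation, there are derivations of $t[a]\tle b$ and $c\tle s[a]$ with $b<c$ and all points in $[N]$.
\end{thm}

\begin{proof}
Pass to the reduced forms, and choose a valuation and an instant $a$ with $t(a)<s(a)$. Put $b=t(a)$ and $c=s(a)$. By Lemma~\ref{l:calc}, there are derivations of $t[a]\tle b$ and $c\tle s[a]$. Let $S$ consist of $0$, $\infty$, and all points in these derivations.

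Read from conclusion to premises, a rule for a product introduces at most two instants, a rule for the involution at most one, and a lattice rule none. Each residual accounts for one product and two involutions. Hence $S$ can be listed as
\[
0=c_0<c_1<\dots<c_N<\infty,\qquad N\le4n+3.
\]
Define $\rho\colon C\to[N]$ by $\rho(\infty)=\omega$ and $\rho(d)=\max\{i\mid c_i\le d\}$ for $d<\infty$. This map is order-preserving and restricts to an order isomorphism on $S$. In particular, $\rho(d+1)=\rho(d)+1$ whenever $d$ and $d+1$ belong to $S$.

For a warp $f$ on $C$, define $\tilde f\colon\som\to\som$ by
\[
\tilde f(i)=\begin{cases}
\rho(f(c_i))&\text{if }i\le N,\\
i&\text{if $i>N$, $f$ is finite, and $f(\infty)=\infty$},\\
\rho(f(\infty))&\text{otherwise.}
\end{cases}
\]
If $f$ is finite, then $\tilde f(N)\le N$. It follows that $\tilde f$ is always an $N$-simple time warp, and that it is finite whenever $f$ is. Moreover,
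\[
\tilde f(\rho(d))=\rho(f(d))\quad\text{for all }d\in S,
\]
and $f\mapsto\tilde f$ preserves $\id$, $\bot$, and $\top$.

Now replace the value $f$ of each variable by $\tilde f$, and apply $\rho$ to every point of the two derivations. By the properties of $\tilde f$, leaves become leaves. By the properties of $\rho$ on $S$, instances of rules become instances of rules. We obtain derivations over $\som$ of $t[\rho a]\tle\rho b$ and $\rho c\tle s[\rho a]$, where $\rho b<\rho c$. By Lemma~\ref{l:calc}, $s\le t$ fails under the new valuation.
\end{proof}

\begin{cor}\label{c:transfer}
Every equation that holds in $\W$ holds in $\W(C)$ for each discrete time scale $C$.
\end{cor}

The linear bound has the right order of growth. Define closed terms by $\hat1:=\top^\ell$ and $\widehat{k+1}:=\hat k^{\ell\ell}\top$. Then $\hat k$ has size $O(k)$ and denotes the time warp with value $k$ at every nonzero argument. Indeed, inductively, $\hat k^\ell$ is $1$ on $\{1,\dots,k\}$ and $\omega$ above $k$, so $\hat k^{\ell\ell}(n)=k+1$ for $n\ge2$. The first point at which $\id\le\hat k$ fails is $k+1$.

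We next allow further constants. An \emph{ultimately periodic} time warp $f$ is presented by a list $f(1),\dots,f(m)\in\som$ and integers $1\le q\le m$ and $e\ge0$ such that $f(n+q)=f(n)+e$ for all finite $n>m-q$. Numbers are written in binary.

\begin{prop}\label{p:const}
Failure in $\W$ of an inequation $s\le t$ is in NP, even if $s$ and $t$ contain the involution and constants for ultimately periodic time warps.
\end{prop}

\begin{proof}
Without the extra constants, it suffices to guess and check the tables and derivations of Theorem~\ref{t:small}.

In general, Lemma~\ref{l:calc} still applies, with the new constants as atoms. Guess the shapes of derivations of $t[a]\tle b$ and $c\tle s[a]$, with unknowns for their points, and guess which unknowns equal $\omega$. The requirement $b<c$ and the constraints imposed by the rules are linear conditions on the other unknowns. For a constant $f$, we can read off from its presentation the value $f(\omega)$ and whether $f$ is finite. Its remaining values are given by the list and by $f(i+kq)=f(i)+ke$, for $m-q<i\le m$ and $k\in\omega$. So leaves about constants have existential Presburger definitions of polynomial size.

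We claim that the leaves about a variable $x$ are all true for some time warp exactly when
\begin{itemize}
\item[(a)] for each leaf $j\tle x[i]$, if $i=0$ then $j=0$;
\item[(b)] for each leaf $j\tle x[i]$, if $\fin(x)$ is a leaf and $j=\omega$, then $i=\omega$;
\item[(c)] for all leaves $j\tle x[i]$ and $x[k]\tle l$, if $i\le k$ then $j\le l$.
\end{itemize}
These conditions are clearly necessary. Conversely, let $g(n)$ be the largest $j$ in a leaf $j\tle x[i]$ with $i\le n$, or $0$ if there is none. Let $M>0$ be an integer exceeding all finite points. Put $f(n)=g(n)$ for $n\le M$, and $f(n)=\max(g(M),\min(n,g(\omega)))$ for $n>M$. By (a), $f$ is a time warp, and it agrees with $g$ at all points of the derivations. So it meets the lower bounds, and by (c) the upper bounds. By (b), it is finite if required.

We have thus produced, in nondeterministic polynomial time, an existential sentence of Presburger arithmetic. Truth of such sentences is in NP~\cite{BT76}.
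\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conp}]
An equation $s\approx t$ fails exactly when $s\le t$ or $t\le s$ fails, so Proposition~\ref{p:const} gives the upper bound. Hardness with unboundedly many variables is inherited from distributive lattices~\cite{HRB87}.

For one variable $x$, let $B_i:=\hat i\ld(x\hat i)$. This term denotes $\top$ if $i\le x(i)$, and $\bot$ otherwise, while $B_i\ld\bot$ takes the opposite value. Every assignment of $\bot,\top$ to $B_1,\dots,B_m$ is realized by a time warp with $x(i)\in\{i-1,i\}$. Given a propositional formula in negation normal form, obtain a term $t$ by replacing each literal $P_i$ by $B_i$ and each literal $\neg P_i$ by $B_i\ld\bot$. The formula is a tautology if, and only if, $\top\le t$ holds in $\W$.
\end{proof}

\section{Axiomatization via actions}\label{s:basis}

We return to the original signature. Call a bounded residuated lattice a \emph{warp algebra} if it satisfies (W1)--(W5).

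\begin{lem}\label{l:sound}
$\W$ is a warp algebra, and hence so is $\W(C)$ for every discrete time scale $C$.
\end{lem}

\begin{proof}
At each instant $n$, either $f(n)\le g(n)$ or $g(n)\le f(n)$, so $n\le(f\ld g)(n)$ or $n\le(g\ld f)(n)$. This gives (W1). Equation (W2) holds pointwise. The identities
\[
f\ld g=f^rg\vee(\top f)^r\vee g^o,\qquad g/f=gf^\ell\vee f^{\ell o}
\]
are proved in~\cite[Section~2]{GGMS21}. They give (W3) and (W4), since $(\top f)^r=f\ld\id^o=f\ld\bot$. For (W5), if $n$ is finite, then $m=\min(n,f(\omega))$ satisfies $m\le f(k)$ for some finite $k$, so $f^\ell(m)$ is finite. The second claim follows from Corollary~\ref{c:transfer}.
\end{proof}

For the rest of this section, $\A$ is a warp algebra. Taking $x=\id$ in (W5) gives $\id^o=\bot$. Taking $y=x$ in (W3) and (W4) gives
\begin{align}
\id&\le x^rx\vee(x\ld\bot)\vee x^o,\label{e:r}\\
\id&\le xx^\ell\vee x^{\ell o}.\label{e:l}
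\end{align}

\begin{lem}\label{l:alg}
For all $x\in A$, we have $x\ld\bot=(\top x)^r$ and $x^o=(x^\ell\top)^r$.
\end{lem}

\begin{proof}
First, $(\top x)^r=x\ld\id^o=x\ld\bot$. Next, $(x^\ell\top)^r=\top\ld x^{\ell r}$, so it suffices to show that $y:=x^{\ell r}$ equals $x$. From $x^\ell x\le\id$ we get $x\le y$. From $\top x^{\ell o}y\le x^\ell y\le\id$ we get $x^{\ell o}y\le\id^o=\bot$. Hence~\eqref{e:l} yields $y\le xx^\ell y\vee x^{\ell o}y\le x$.
\end{proof}

\begin{dfn}
An \emph{action} of $\A$ on a time scale $C$ assigns to each $x\in A$ an order-preserving map $c\mapsto x(c)$ on $C$ fixing $0$, in such a way that products act by composition, meets and joins act pointwise, $\id(c)=c$, $\bot(c)=0$, and $\top(c)=\infty$ for $c>0$.
\end{dfn}

The definition does not mention residuals, because the axioms determine how they act.

\begin{lem}\label{l:adj}
Let $\A$ act on $C$, and let $x\in A$ and $a,b\in C$.
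\begin{itemize}
\item[\rm(a)] If $b<\infty$, then $x^\ell(a)\le b\iff a\le x(b)$.
\item[\rm(b)] If $a$ is an instant, then $b\le x^r(a)\iff x(b)\le a$.
\item[\rm(c)] If $a$ is an instant and $a\le x(\infty)$, then $x^\ell(a)$ is an instant.
\end{itemize}
\end{lem}

\begin{proof}
Since $\top y^o\le y$ for any $y\in A$, we have $y^o(c)=0$ whenever $y(c)<\infty$.

(a) If $a\le x(b)$, then $x^\ell(a)\le x^\ell x(b)\le b$. If $x^\ell(a)\le b$, then $x^{\ell o}(a)=0$, so~\eqref{e:l} gives $a\le xx^\ell(a)\le x(b)$.

(b) If $b\le x^r(a)$, then $x(b)\le xx^r(a)\le a$. Conversely, suppose that $x(b)\le a$. Then $x^o(b)=0$, so by~\eqref{e:r} either $b\le x^rx(b)\le x^r(a)$ or $b\le(x\ld\bot)(b)$. In the latter case $b\le((x\ld\bot)\top)(a)\le x^r(a)$, because $x(x\ld\bot)\top=\bot\le\id$.

(c) By (a), $x^\ell(a)\ne0$. Let $y=x^\ell\circ(\id\wedge x\top)$, so that $y(a)=x^\ell(a)$. If $y(a)=\infty$, then $(y^\ell\top)(\infty)\le a$ by (a). Hence $y^o(a)=(y^\ell\top)^r(a)=\infty$ by Lemma~\ref{l:alg} and (b). This contradicts (W5).
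\end{proof}

\begin{prop}\label{p:hom}
An action of $\A$ on a discrete time scale $C$ is a homomorphism $h\colon\A\to\W(C)$.
\end{prop}

\begin{proof}
Each $h(x)$ is a warp. Condition (i) follows from Lemma~\ref{l:adj}(a),(c). For (ii), if $a>0$, then by Lemma~\ref{l:adj}(a) we have $x^\ell(a)>0$, and the instants $b$ with $a\le x(b)$ are those with $b\ge x^\ell(a)$.

By definition, $h$ preserves all operations except possibly the residuals. Now $\W(C)$ is itself a warp algebra acting on $C$, so Lemma~\ref{l:adj} applies to it as well. Parts (a) and (b) determine the values of $x^\ell$ and $x^r$ at instants from the action of $x$. Hence $h(x^\ell)=h(x)^\ell$ and $h(x^r)=h(x)^r$. By Lemma~\ref{l:alg}, $h$ also preserves $x^o$ and $x\ld\bot$. By (W3) and (W4), it preserves both residuals.
\end{proof}

We now show that there are enough actions.

\begin{prop}\label{p:prime}
If $u\in A$ and $\id\not\le u$, then $\A$ acts on a time scale having an instant $a$ with $u(a)<a$.
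\end{prop}

\begin{proof}
By a \emph{filter} we mean a lattice filter that contains $\id$ and is closed under products. The filter $\{x\mid\id\le x\}$ omits $u$, so by Zorn's lemma there is a filter $P$ maximal among those omitting $u$. Define
\[
x\preceq y\iff x\ld y\in P.
\]
This relation contains $\le$, and it is transitive because $(x\ld y)(y\ld z)\le x\ld z$.

It is also total. Otherwise, (W1) provides $v,w\le\id$ outside $P$ with $v\vee w=\id$. The filter generated by $P\cup\{v\}$ consists of the elements above some $(g\wedge v)^k$ with $g\in P$ and $g\le\id$, and similarly for $w$. By maximality, there are therefore a single such $g$ and an integer $k$ with $(g\wedge v)^k\le u$ and $(g\wedge w)^k\le u$. Now $g=gv\vee gw\le(g\wedge v)\vee(g\wedge w)$. Any product of $2k$ factors from $\{g\wedge v,g\wedge w\}$ contains one of them at least $k$ times, and all factors are below $\id$. Hence $g^{2k}\le u$, contradicting $u\notin P$.

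Let $C$ be the chain obtained as the quotient of this preorder, with classes $[x]$. If $x\preceq y$, then $x\ld(x\wedge y)=(x\ld x)\wedge(x\ld y)$ and $(x\vee y)\ld y=(x\ld y)\wedge(y\ld y)$ belong to $P$. So $x\mapsto[x]$ is a lattice homomorphism. Also, $[\id]\le[x]$ holds exactly when $x\in P$, so $P$ is a prime lattice filter. The bounds of $C$ are $0=[\bot]$ and $\infty=[\top]$. The class $a:=[\id]$ is an instant, because $\id\ld\bot=\top\ld\id=\bot\notin P$.

Put $x([z]):=[xz]$. This is well defined and order-preserving, since $z\ld w\le(xz)\ld(xw)$. It fixes $0$, and products, joins, $\id$, and $\bot$ act as required. So do meets, by (W2). Finally, suppose that $[z]>0$, that is, $z\ld\bot\notin P$. By~\eqref{e:r}, $\id\le\top z\vee(z\ld\bot)$, so $\top z\in P$. Since $\top z\le\top\ld(\top z)$, we obtain $\top([z])=\infty$. Thus we have an action, and $u(a)=[u]<a$.
\end{proof}

The chain just constructed need not be discrete. To repair this, we examine how $\A$ acts near an instant that lacks a neighbour.

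\begin{dfn}
Let $\A$ act on $C$. An instant $d$ is \emph{right-open} if no instant covers it, and \emph{left-open} if it covers no element. We call $x\in A$ \emph{right-steep} at $d$ if $x(c)>x(d)$ for all $c>d$, and \emph{left-steep} at $d$ if $x(c)<x(d)$ for all $c<d$.
\end{dfn}

\begin{lem}\label{l:germ}
Let $\A$ act on $C$, and let $x\in A$. Then $C$ has a least instant, and the following hold.
\begin{itemize}
\item[\rm(a)] Let $d$ be right-open. For each $e>x(d)$ there is $c>d$ with $x(c)\le e$. If $x$ is right-steep at $d$, then $x(d)$ is a right-open instant.
\item[\rm(b)] Let $d$ be left-open. For each $e<x(d)$ there is $c<d$ with $x(c)\ge e$. If $x$ is left-steep at $d$, then $x(d)$ is a left-open instant.
\end{itemize}
\end{lem}

\begin{proof}
For any instant $a$, Lemma~\ref{l:adj}(a),(c) shows that $\top^\ell(a)$ is the least instant.

(a) If $e=\infty$, take $c=\infty$. If $e$ is an instant, we find $c>d$ with the strict inequality $x(c)<e$. When $x(\infty)<e$, take $c=\infty$. Otherwise $x^\ell(e)$ is an instant greater than $d$, by Lemma~\ref{l:adj}(a),(c). Since $d$ is right-open, there is $c$ with $d<c<x^\ell(e)$, and then $x(c)<e$.

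If $x$ is right-steep at $d$, then $x(d)<x(\infty)$, so $x(d)\ne\infty$. The strict inequality shows that no instant covers $x(d)$. In particular, $x(d)\ne0$.

(b) Let $m=x^r(e)$ if $e$ is an instant, and $m=(\top x)^r(d)$ if $e=0$. In both cases, Lemma~\ref{l:adj}(b) gives $c\le m\iff x(c)\le e$ for all $c\in C$. Hence $m<d$. Since $d$ is left-open, there is $c$ with $m<c<d$, and it satisfies the strict inequality $x(c)>e$.

If $x$ is left-steep at $d$, it follows that $x(d)>0$ and that $x(d)$ covers no element. It remains to exclude $x(d)=\infty$. As $x(c)<\infty$ for all $c<d$, Lemma~\ref{l:adj}(a) gives $d\le x^\ell(\infty)$. Applying Lemma~\ref{l:adj}(a),(c) to $x^\ell$, we obtain an instant $e=x^{\ell\ell}(d)$ with $d\le x^\ell(e)$. Then $x(c)<e$ for all $c<d$. If $x(d)=\infty$, this contradicts the first part of (b).
\end{proof}

\begin{prop}\label{p:discrete}
Every action of $\A$ on a time scale $C$ extends to an action on a discrete time scale containing $C$ and having the same bounds.
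\end{prop}

\begin{proof}
Let $\bar C$ consist of the pairs $(c,k)\in C\times\mathbb Z$ such that $k>0$ only if $c$ is a right-open instant, and $k<0$ only if $c$ is a left-open instant. Order $\bar C$ lexicographically and identify $c$ with $(c,0)$.

This time scale is discrete. If $c<\infty$ and $(c,k+1)\notin\bar C$, then $k=0$ and $c$ is covered by an instant $e$; for $c=0$, we use the least instant. As $e$ is not left-open, $(e,0)$ covers $(c,0)$. If $c$ is an instant and $(c,k-1)\notin\bar C$, then $k=0$ and $c$ covers some $e$. As $e$ is not right-open, $(c,0)$ covers $(e,0)$.

Define
\[
x(c,k):=\begin{cases}
(x(c),k)&\text{if $k>0$ and $x$ is right-steep at $c$},\\
(x(c),k)&\text{if $k<0$ and $x$ is left-steep at $c$},\\
(x(c),0)&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{l:germ}, this pair lies in $\bar C$. We check in Appendix~\ref{a:action} that this defines an action.
\end{proof}

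\begin{proof}[Proof of Theorem~\ref{t:basis}]
One direction is Lemma~\ref{l:sound}. For the other, suppose that $s\le t$ fails in a warp algebra $\A$ under some valuation, and let $u$ be the value of $s\ld t$. Then $\id\not\le u$. By Propositions~\ref{p:prime} and~\ref{p:discrete}, $\A$ acts on a discrete time scale $C$ having an instant $a$ with $u(a)<a$. By Proposition~\ref{p:hom}, this action is a homomorphism $h\colon\A\to\W(C)$, and $\id\not\le h(u)$. So $s\le t$ fails in $\W(C)$, and hence in $\W$ by Corollary~\ref{c:transfer}.
\end{proof}

\section{Undecidability via counter machines}\label{s:quasi}

A \emph{two-counter machine} has states $0,\dots,m$ and finitely many transitions $\tau=(i,Z,d_1,d_2,j)$. Here $Z\subseteq\{1,2\}$ and $d_k\in\{-1,0,1\}$, with $d_k\ge0$ for $k\in Z$. The transition is enabled in state $i$ when exactly the counters in $Z$ are zero. It adds $d_k$ to counter $k$ and moves to state $j$. A \emph{recurring run} is an infinite run that starts in state $0$ with both counters zero and visits state $0$ infinitely often. Alur and Henzinger~\cite{AH94} proved that the existence of a recurring run is $\Sigma^1_1$-hard; their machines are special cases of ours.

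\begin{lem}\label{l:succ}
The equations $\pi\sigma\approx\id$, $\sigma\pi\vee\hat1\approx\id$, and $\pi\hat1\approx\bot$ have a unique solution in $\W$, namely $\pi(n)=n-1$ and $\sigma(n)=n+1$ for $0<n<\omega$.
\end{lem}

\begin{proof}
These maps are a solution. In any solution, $\pi(1)=0$ and $\sigma\pi(n)=n$ for finite $n\ge2$. So $\pi$ is strictly increasing on the instants, and is therefore finite and unbounded. It is surjective because $\pi\sigma=\id$. Hence $\pi$ is the predecessor map, and $\pi\sigma=\id$ determines $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quasi}]
Code a time warp by its restriction to $\omega$. By~\eqref{e:inv} and Lemma~\ref{l:warps}, the graph of a term is arithmetical in the codes of its variables, uniformly in the term. So validity of a quasi-equation is a $\Pi^1_1$ statement.

For hardness, put $\langle u,v\rangle:=(u\ld v)\wedge(v\ld u)$. At an instant $n$, we have $n\le(u\ld v)(n)$ exactly when $u(n)\le v(n)$, and hence $n\le\langle u,v\rangle(n)$ exactly when $u(n)=v(n)$. Given a machine, we use the variables $\pi,\sigma,q,z,a_1,a_2,b_1,b_2$. For a transition $\tau=(i,Z,d_1,d_2,j)$, let $T_\tau$ be the meet of the following terms, where $k$ ranges over $\{1,2\}$ and $\sigma^0=\id$:
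\begin{itemize}
\item $\langle q\sigma,\sigma^iq\rangle$ and $\langle q\sigma\sigma,\sigma^jq\sigma\rangle$;
\item $\langle a_k\sigma,\sigma^{\max(d_k,0)}a_k\rangle$ and $\langle b_k\sigma,\sigma^{\max(-d_k,0)}b_k\rangle$;
\item $\langle a_k,b_k\rangle$ if $k\in Z$, and $(\sigma b_k)\ld a_k$ otherwise;
\item $\langle z\sigma,\sigma z\rangle$ if $i=0$, and $\langle z\sigma,z\rangle$ otherwise.
\end{itemize}
Let $\Sigma$ consist of the equations of Lemma~\ref{l:succ}, together with
\[
\id\le\bigvee_\tau T_\tau,\qquad z\top\approx\top,\qquad x\hat1\approx\hat1\quad(x\in\{q,q\sigma,z,a_1,a_2,b_1,b_2\}).
\]

Consider a solution of $\Sigma$. At each instant $n$, some $\tau$ satisfies $n\le T_\tau(n)$. By induction on $n$, the values of $q,z,a_k,b_k$ at $n$ are positive integers. Define the $n$-th configuration to have state $q(n+1)-q(n)$ and counters $a_k(n)-b_k(n)$. The first configuration is the initial one, and $n\le T_\tau(n)$ implies that $\tau$ leads from the $n$-th configuration to the next. The function $z$ increases exactly at the visits to state $0$, and $z\top=\top$ says that $z$ is unbounded. So we obtain a recurring run.

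Conversely, take a recurring run. Let $q(n),z(n),a_k(n),b_k(n)$ be one more than, respectively, the sum of the source states, the number of departures from state $0$, the number of increments of counter $k$, and the number of decrements of counter $k$, in the first $n-1$ steps. These sequences are nondecreasing, so they extend to time warps. With $\pi,\sigma$ as in Lemma~\ref{l:succ}, they solve $\Sigma$.

Thus the quasi-equation $\Sigma\Rightarrow\top\approx\bot$ holds in $\W$ if, and only if, the machine has no recurring run.
\end{proof}

\paragraph{Concluding remark.}
Theorem~\ref{t:conp} covers the signatures of both~\cite{GGMS21} and~\cite{GGMS24}, since lattice equations are already coNP-hard. Theorem~\ref{t:basis} concerns the signature of~\cite{GGMS21}. Its proof uses the bounds throughout, and Proposition~\ref{p:discrete} need not preserve the predecessor map. We therefore make no claim about axiomatizing the involutive algebra of~\cite{GGMS24}.

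\begin{thebibliography}{99}

\bibitem{AH94} R.~Alur and T.~A. Henzinger. A really temporal logic. \emph{J. ACM} 41(1), 181--204, 1994.

\bibitem{AE84} M.~Anderson and C.~C. Edwards. A representation theorem for distributive $\ell$-monoids. \emph{Canad. Math. Bull.} 27(2), 238--240, 1984.

\bibitem{BT76} I.~Borosh and L.~B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. \emph{Proc. Amer. Math. Soc.} 55, 299--304, 1976.

\bibitem{BKLT16} M.~Botur, J.~K\"uhr, L.~Liu, and C.~Tsinakis. The Conrad program: from $\ell$-groups to algebras of logic. \emph{J. Algebra} 450, 173--203, 2016.

\bibitem{GG23} N.~Galatos and I.~A. Gallardo. Decidability of distributive $\ell$-pregroups. arXiv:2310.13175, 2023.

\bibitem{GJKO07} N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem{GM16} N.~Galatos and G.~Metcalfe. Proof theory for lattice-ordered groups. \emph{Ann. Pure Appl. Logic} 167(8), 707--724, 2016.

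\bibitem{GGMS21} S.~van Gool, A.~Guatto, G.~Metcalfe, and S.~Santschi. Time warps, from algebra to algorithms. In \emph{RAMiCS 2021}, LNCS 13027, 309--324. arXiv:2106.06205.

\bibitem{GGMS24} S.~van Gool, A.~Guatto, G.~Metcalfe, and S.~Santschi. Deciding equations in the time warp algebra. \emph{Log. Methods Comput. Sci.} 20(1), 8:1--8:22, 2024.

\bibitem{Gua18} A.~Guatto. A generalized modality for recursion. In \emph{LICS 2018}, 482--491.

\bibitem{Hol63} W.~C. Holland. The lattice-ordered group of automorphisms of an ordered set. \emph{Michigan Math. J.} 10, 399--408, 1963.

\bibitem{HM79} W.~C. Holland and S.~H. McCleary. Solvability of the word problem in free lattice-ordered groups. \emph{Houston J. Math.} 5, 99--105, 1979.

\bibitem{HRB87} H.~B. Hunt III, D.~J. Rosenkrantz, and P.~A. Bloniarz. On the computational complexity of algebra on lattices. \emph{SIAM J. Comput.} 16(1), 129--148, 1987.

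\bibitem{San20} L.~Santocanale. The involutive quantaloid of completely distributive lattices. In \emph{RAMiCS 2020}, LNCS 12062.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:warps}}\label{a:warps}

\emph{The involution.} Put $f'(0)=0$. For $a>0$, put $f'(a)=m-1$ if $m$ is the least instant with $a\le f(m)$, and $f'(a)=\infty$ if there is no such instant. Then~\eqref{e:inv} holds whenever $b$ is an instant. By~\eqref{e:dense}, this determines $f'$ and shows that it is order-preserving. If $a$ is an instant and $b$ is arbitrary, then $b\le f'(a)$ means that $f(d)<a$ for all instants $d\le b$. By~\eqref{e:cont}, this is equivalent to $f(b)<a$.

If an instant $b$ satisfies $b\le f'(\infty)$, then $f(b)<\infty$ and $b\le f'(f(b)+1)$. So $f'$ satisfies (i). For $c>0$, the instants $a$ with $c\le f'(a)$ are those with $f(c)<a$. Either there are none, or the least is $f(c)+1$. So $f'$ satisfies (ii).

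\emph{Closure.} The maps $\id,\bot,\top$ are warps. Let $f,g$ be warps. Condition (i) holds for $f\vee g$ trivially, for $f\wedge g$ by taking the larger of two witnesses, and for $fg$ by applying~\eqref{e:cont} twice. The sets in (ii) for $f$ and $g$ are upward closed in the chain of instants, so one contains the other. This gives (ii) for $f\wedge g$ and $f\vee g$. For $fg$ and $a>0$, the set $\{c\in C\mid a\le f(c)\}$ is empty or has a least element $c_0>0$. In the first case no $b$ satisfies $a\le fg(b)$. In the second, $a\le fg(b)$ is equivalent to $c_0\le g(b)$, and (ii) for $g$ applies.

\emph{Residuals.} Let $a,b$ be instants and let $h$ be a warp. By~\eqref{e:inv},
\[
b\le(g'f)'(a)\iff a\not\le g'(f(b))\iff f(b)\le g(a).
\]
So $h\le(g'f)'$ holds exactly when $f(b)\le g(a)$ for all instants $a,b$ with $b\le h(a)$. By~\eqref{e:dense} and~\eqref{e:cont}, this means $fh\le g$. Similarly,
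\begin{align*}
b\le(fg')'(a)&\iff f(g'(b))<a\\
&\iff f(c)<a\text{ for all instants $c$ with }g(c)<b.
\end{align*}
So $h\le(fg')'$ holds exactly when, for all instants $a,b,c$, the inequalities $b\le h(a)$ and $a\le f(c)$ imply $b\le g(c)$. By~\eqref{e:dense} and~\eqref{e:cont}, this means $hf\le g$.\qed

\subsection{Proof of Proposition~\ref{p:discrete}}\label{a:action}

It remains to check that the maps defined on $\bar C$ form an action.

\emph{Monotonicity.} For fixed $c$, the second coordinate of $x(c,k)$ is nondecreasing in $k$. If $c<d$ and $x(c)<x(d)$, there is nothing to check. If $c<d$ and $x(c)=x(d)$, then $x$ is neither right-steep at $c$ nor left-steep at $d$. Hence $x(c,k)\le(x(c),0)\le x(d,l)$ for all admissible $k,l$.

\emph{Constants.} Every $x$ fixes $(0,0)$. The element $\id$ is steep on both sides of every instant. The elements $\bot$ and $\top$ take no instant as a value, so by Lemma~\ref{l:germ} the last case of the definition always applies to them. Thus all three act as required.

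For the binary operations, the case $k=0$ is inherited from $C$. The cases $k>0$ and $k<0$ are order duals, as are the two parts of Lemma~\ref{l:germ}. So let $k>0$, let $c$ be right-open, and write `steep' for `right-steep'.

\emph{Products.} If $y$ is not steep at $c$, then neither is $xy$, and both $(xy)(c,k)$ and $x(y(c,k))$ equal $(xy(c),0)$. If $y$ is steep at $c$, we must show that $xy$ is steep at $c$ exactly when $x$ is steep at $y(c)$. The direction from right to left is clear. Conversely, suppose that $xy$ is steep at $c$, and let $e>y(c)$. Lemma~\ref{l:germ}(a) gives $d>c$ with $y(d)\le e$. Hence $x(e)\ge xy(d)>xy(c)$.

\emph{Meets and joins.} All steepness is now at $c$, and we may assume that $x(c)\le y(c)$. If $x(c)=y(c)$, then $x\wedge y$ is steep exactly when both $x$ and $y$ are, and $x\vee y$ is steep exactly when at least one of them is. This is what the pointwise operations require.

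If $x(c)<y(c)$, we must show that $x\wedge y$ is steep exactly when $x$ is, and that $x\vee y$ is steep exactly when $y$ is. The first claim holds because $y(d)>x(c)$ for all $d>c$. If $y$ is steep, then clearly so is $x\vee y$. If not, choose $d_1>c$ with $y(d_1)=y(c)$. By Lemma~\ref{l:germ}(a), there is $d_2>c$ with $x(d_2)\le y(c)$. Then $x\vee y$ takes the value $y(c)$ at $\min(d_1,d_2)$, and so is not steep.\qed

\end{document}
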